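\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sac}{\,,\qquad}
\newcommand{\qh}{q_{\rm H}}
\newcommand{\rh}{r_{\rm H}}
\newcommand{\xh}{\xi_{\rm H}}
\newcommand{\cx}{{\cal X}}
\newcommand{\cv}{{\cal V}}

\title{\bf Metastability and Decay\\ of a Strongly Coupled Anisotropic Plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We show that the Mateos--Trancanelli plasma, dual to a type IIB black brane with
axion $\chi=az$, is not globally stable at any temperature, for any $a\neq0$ and
any Einstein internal manifold. It can emit D3-branes while all boundary sources
are held fixed. The potential for a D3-brane has a single barrier and is unbounded
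below. The runaway survives back-reaction: we construct initial data with the same
boundary conditions whose energy density tends to $-\infty$ while their horizon
area density tends to $+\infty$. The theory therefore has no ground state. For
${\cal N}=4$ super Yang-Mills we prove that the barrier to thermal nucleation obeys
$B\le 8\sqrt3\,\pi^3N(\pi^2T^2/a^2+7/8)^{3/2}$ at all temperatures, and that this
bound is asymptotically exact for $T\gg a$.
\end{abstract}

\tableofcontents

\section{Introduction}

The quark-gluon plasma produced in heavy ion collisions is strongly coupled and,
at early times, far from isotropic. Few controlled models share both properties.
One of the most studied is the black brane of Mateos and Trancanelli
\cite{MT1,MT2}, which extends to finite temperature a flow found by Azeyanagi, Li
and Takayanagi \cite{ALT}. It solves type IIB supergravity on ${\cal M}\times\cx$,
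with $\cx$ a compact Einstein manifold, and has an axion $\chi=az$. For $\cx=S^5$
it describes ${\cal N}=4$ super Yang-Mills (SYM) theory with a $\theta$-angle
linear in $z$. At zero temperature ${\cal M}$ interpolates between AdS$_5$ and a
Lifshitz-like geometry.

The main result of \cite{MT2} is a phase diagram in the $(a,T)$-plane with five
zones. The homogeneous plasma was found to be stable in Zones I--III, metastable
in Zone IV and unstable in Zone V. These instabilities redistribute the D7-brane
charge that sources the axion, so they require a change of boundary conditions.

An instability at fixed boundary conditions is known for $\cx=S^5$. Scalars in the
$\mathbf{20}'$ of $SO(6)$ are tachyonic in the Lifshitz region \cite{ALT}, and
Banks and Gauntlett showed numerically that they condense below
$T\simeq0.018\,a$ \cite{BG}. Further transitions were found in \cite{Banks}.
Donos, Gauntlett and Sosa-Rodriguez \cite{DGS} noted that the ground state for
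$S^5$ remained unknown. They also suggested that the Lifshitz geometry could be
the true ground state for other choices of $\cx$, for which these tachyons are
absent.

In this paper we settle the question of global stability. For every $a\ne0$ and
every $\cx$ we establish the following.
\begin{enumerate}
\item At every $T>0$ the potential for a probe D3-brane has exactly one maximum,
beyond which it decreases to $-\infty$. At $T=0$ there is no barrier for a planar
brane.
\item With back-reaction included, the energy is unbounded below at fixed
boundary sources. Hence neither the Lifshitz geometry, nor the phase of \cite{BG},
nor any other configuration is a ground state.
\item The barrier $B$ to thermal nucleation of a D3-brane, in units of the
temperature, satisfies
\be
0<B\le 8\sqrt3\,\pi^3\nu N\left(\frac{\pi^2T^2}{a^2}+\frac78\right)^{3/2}\sac
\lim_{T/a\to\infty}\frac{a^3}{T^3}\,B=8\sqrt3\,\pi^6\nu N\,.
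\label{main}
\ee
Here $N$ is the five-form flux and $\nu=\pi^3/{\rm Vol}(\cx)$, which equals one
for $S^5$.
\end{enumerate}
The known instability is confined to $S^5$ and to a narrow wedge of the phase
diagram. The one described here covers the whole diagram, including Zones I--III.
We work in classical supergravity with D-brane sources, and all the derivations
are analytic.

Brane nucleation in AdS is an established mechanism \cite{MMS,SW}. It has been
studied for negatively curved boundaries and wormholes \cite{SW,MM,Buchel}, for
tachyonic mass deformations \cite{HLRS}, for non-supersymmetric vacua \cite{BPW}
and for charged black branes \cite{Yamada,HKPT,HHJ}. The closest precedent for
Section~\ref{phase} is the work of Henriksson \cite{Henriksson}, who constructed
D3-brane bubbles numerically in a baryonic plasma. We adopt his description of a
bubble as a static brane that ends on the horizon. The use of time-symmetric data
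to test energy bounds follows \cite{HHM}. To our knowledge these ideas have not
been applied to the anisotropic plasma.

Section~\ref{solution} integrates the equations of motion once and collects some
bounds on the solution. Sections~\ref{probe}, \ref{energy} and \ref{phase} derive
the three results in turn, and Section~\ref{discussion} discusses their scope. The
longer estimates are given in four appendices.

\section{Action and solution}
\label{solution}

We set the AdS radius to one and take $a>0$. The five-dimensional action is
\be
S=\frac1{2\kappa^2}\int\sqrt{-g}\left(R+12-\frac12(\partial\phi)^2
-\frac12e^{2\phi}(\partial\chi)^2\right).
\label{action}
\ee
The gravitational coupling and the D3-brane tension are
\be
\kappa^2=\frac{4\pi^2}{\nu N^2}\sac T_3=\frac{\nu N}{2\pi^2}\sac
\kappa^2T_3=\frac2N\,.
\ee
We write the black brane in terms of the proper distance $\rho$ from the horizon,
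\be
ds^2=d\rho^2-e^{2A_t}dt^2+e^{2A_x}(dx^2+dy^2)+e^{2A_z}dz^2\sac
\chi=az\sac\phi=\phi(\rho)\,.
\label{metric}
\ee
We take as given a solution with a regular horizon and the boundary behaviour of
\cite{MT2}. Thus $\phi$ tends to zero and the three functions $A_i-\rho$ tend to a
common constant, with corrections of order $e^{-2\rho}$. We do not assume that the
solution is unique.

With $s$ the entropy density, define
\be
w=\frac{\sqrt{-g}}{\kappa^2Ts}\sac q=a^2e^{2\phi-2A_z}\sac
W=\int_0^\rho w\sac Q=\int_0^\rho qw\,.
\ee
At the horizon $e^{A_t}\simeq2\pi T\rho$ and $s=2\pi e^{2A_x+A_z}/\kappa^2$, so
$w(0)=0$ and $w'(0)=1$. Since $R^i{}_i=-(wA_i')'/w$ for each of $i=t,x,y,z$, the
Einstein and dilaton equations give
\be
(wA_t')'=(wA_x')'=4w\sac (wA_z')'=\Big(4-\frac q2\Big)w\sac (w\phi')'=qw\,.
\ee
Integrating from the horizon,
\be
wA_t'=1+4W\sac wA_x'=4W\sac wA_z'=4W-\frac Q2\sac w\phi'=Q\,.
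\label{first}
\ee
It follows that $\phi$ is increasing, that $A_z=A_x-\phi/2$, and that
\be
w'=1+16W-\frac Q2\sac \frac{wq'}{q}=3Q-8W\sac q=a^2e^{3\phi-2A_x}\,.
\label{closed}
\ee

A subscript H will denote a horizon value. In the variables of \cite{MT2},
$\qh=a^2u_{\rm H}^2e^{7\phi_{\rm H}/2}$. We show in Appendix~\ref{appA} that $q$
is decreasing, that $\qh<8/3$, and that
\be
\frac{\pi^2T^2}{a^2}\le\frac1{\qh}\le\frac{\pi^2T^2}{a^2}+\frac78\sac
1\le\Lambda\equiv e^{-3\phi_{\rm H}}\le1+\frac{33}{40}\frac{a^2}{\pi^2T^2}\,.
\label{bounds}
\ee
The two numerical examples in Appendix A.3 of \cite{MT2} have
$(\qh,a/T)\simeq(1,4.4)$ and $(2.62,86)$, in agreement with the first pair of
inequalities.

\section{Probe potential}
\label{probe}

Consider a D3-brane parallel to the horizon, at a fixed point of $\cx$ and with no
worldvolume flux. In the Einstein frame it does not couple to the axion or the
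dilaton. Its potential energy density is $V=T_3(\sqrt{-g}-C_{txyz})$, where
$C_{txyz}'=4\sqrt{-g}$ and regularity requires $C_{txyz}(0)=0$. Therefore
\be
V=\frac{2Ts}{N}\,v\sac v=w-4W\,.
\ee
Let $P=qw$. Eqn.~\eqref{closed} gives a linear equation for $v$,
\be
v'+4v=1-\frac Q2\sac\text{and hence}\qquad
\big(e^{4\rho}v'\big)'=-\frac12e^{4\rho}P\,.
\label{veq}
\ee
The solution with $v(0)=0$ is
\be
v=\frac{1-e^{-4\rho}}4-\Delta\sac
\Delta(\rho)=\frac18\int_0^\rho\Big(1-e^{-4(\rho-\tilde\rho)}\Big)
P(\tilde\rho)\,d\tilde\rho\,.
\label{vsol}
\ee
In particular $v<1/4$. As a check, for $a=0$ and $\cx=S^5$ the potential rises to
the constant $Ts/2N=\pi^2NT^4/4$. This is $-\partial F/\partial N$ for the
isotropic free energy $F=-\pi^2N^2T^4/8$, as it should be.

For $a\neq0$ the function $P$ is positive and grows as $e^{2\rho}$. By
\eqref{veq}, $e^{4\rho}v'$ decreases strictly from $1$ to $-\infty$. Thus $V$ has
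exactly one critical point, which is a maximum. At large $\rho$,
eqn.~\eqref{vsol} gives $\Delta/P\to\frac18(\frac12-\frac16)=\frac1{24}$, so that
\be
V=-\frac{T_3}{24}\,a^2r^2\,\big(1+o(1)\big)\sac r\simeq e^{A_x}\to\infty\,.
\label{runaway}
\ee
The kinetic term in this region is $T_3\dot r^2/2$. The Coulomb branch scalar
therefore has a tachyonic mass, $m^2=-a^2/12$, which does not depend on $T$ or on
$\cx$.

At $T=0$ the coordinate $\rho$ covers the real line, and the infrared Lifshitz
geometry \cite{ALT} has $\sqrt{-g}\propto\exp(\sqrt{44/3}\,\rho)$. In that region
\be
V=-\left(\sqrt{\frac{12}{11}}-1\right)T_3\sqrt{-g}\,,
\ee
so the five-form repulsion exceeds the gravitational attraction. Along the full
flow $e^{4\rho}V'$ is strictly decreasing, as in \eqref{veq}, and it vanishes as
$\rho\to-\infty$. Hence $V'<0$ everywhere.

\section{Energy}
\label{energy}

A probe calculation leaves open the possibility that the runaway stops once a
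finite fraction of the branes has been emitted. We now show that the energy
remains unbounded below when back-reaction is included.

\subsection{Initial data}

We will use two consistent truncations of IIB supergravity. Each adds to
\eqref{action} a scalar $\psi$ with kinetic term $-\frac12(\partial\psi)^2$ and
replaces the constant $12$ by $-\cv(\psi)$. Consider time-symmetric data with
$\chi=az$, with $\phi$, $\psi$, $\sigma$ and $U$ functions of $r$, and with metric
\be
ds_4^2=\frac{r^2dr^2}{U}+r^2\left[e^{2\sigma}(dx^2+dy^2)+e^{-4\sigma}dz^2\right].
\label{slice}
\ee
The momentum constraint holds trivially. The scalar curvature of \eqref{slice} is
$-3U_r/r^3-6U\sigma_r^2/r^2$, so the Hamiltonian constraint is linear in $U$:
\be
U_r+\frac r6\left(\psi_r^2+\phi_r^2+12\sigma_r^2\right)U
=-\frac{r^3}3\cv-\frac{a^2r}6e^{2\phi+4\sigma}\,.
\label{constraint}
\ee
The functions $\psi$, $\phi$ and $\sigma$ may be chosen freely.

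For $\psi(r)$ we take the profile of a Coulomb branch vacuum of the $a=0$ theory,
with characteristic scale $r_0$. Such a vacuum has metric
$d\rho^2+r^2dx^\mu dx_\mu$, and the function $h=d\log r/d\rho\ge1$ obeys
\be
12h^2=\frac12r^2h^2\psi_r^2-\cv\sac h_r=-\frac r6\,\psi_r^2\,h\,.
\label{flow}
\ee
In terms of $M=r^4h-U/h$ the constraint becomes
\be
M_r=\frac r{6h}\left[a^2e^{2\phi+4\sigma}
+\left(\phi_r^2+12\sigma_r^2\right)U\right].
\label{Meq}
\ee

To impose the boundary conditions, fix any one of the black branes \eqref{metric}
with the given value of $a$, and denote its fields by a star. At large $r$ its
static slices have the form \eqref{slice} with $\psi=0$ and $h=1$. We choose
\be
(\phi,\sigma)=\eta(r/r_0)\,(\phi_*,\sigma_*)\,,
\label{cutoff}
\ee
where $\eta$ is a fixed smooth function that vanishes below $1$ and equals one
above $2$. Finally we require $U(\rh)=0$ at some $\rh<r_0$. For $r<r_0$ the exact
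solution is then
\be
U=h\,(r^4h-M)\sac M=\rh^4h(\rh)+\frac{a^2}6\int_{\rh}^r\frac{r\,dr}h\,.
\label{inner}
\ee
Suppose that $r^4h-M$ has positive derivative on $[\rh,r_0)$. Then $U>0$ there and
its zero at $\rh$ is simple, so the slice doubles smoothly across a minimal
surface. This surface is an apparent horizon, with area density $\rh^3$ and
associated entropy density $s=2\pi\rh^3/\kappa^2$.

Both of our families satisfy $M(r_0)=O(r_0^2)$, and $h=1+O(r_0^4/r^4)$ for
$r>r_0$. We show in Appendix~\ref{appB} that for large $r_0$ the data then extend
to the boundary with $U>0$, have the same sources as the black brane, and have
energy density
\be
E=E_*+\frac3{2\kappa^2}\left[\rh^4h(\rh)-\frac{a^2\rh^2}{12}
-\frac{a^2}6\int_{\rh}^\infty\Big(1-\frac1h\Big)r\,dr\right]+O(\log r_0)\,.
\label{Eformula}
\ee
The difference $E-E_*$ is independent of the renormalization scheme. The last term
in the bracket is negative because $h\ge1$, and it scales as $a^2r_0^2$.

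\subsection{A shell of D3-branes}

For any $\cx$ we may keep the breathing mode \cite{Bremer},
\be
ds_{10}^2=b^{-10/3}ds_5^2+b^2ds^2_\cx\sac \psi=\sqrt{\tfrac{80}3}\log b\sac
\cv=8f^2b^{-40/3}-20\,b^{-16/3}\,,
\ee
where $fN$ is the five-form flux through $\cx$. Place $\epsilon N$ D3-branes at
$r=r_0$, smeared over $\cx$, with $0<\epsilon<1$ fixed \cite{KLT}. Outside the
shell $f=b=h=1$. Inside it $f=1-\epsilon$, and the vacuum is given in terms of a
parameter $\xi\le r_0$ by
\be
b^4=f+\epsilon\frac{\xi^4}{r_0^4}\sac r=b^{2/3}\xi\sac
d\rho=b^{8/3}\frac{d\xi}\xi\sac h=b^{-8/3}\left(\frac53-\frac{2f}{3b^4}\right).
\ee
These expressions solve \eqref{flow}, and they give
\be
r^4h=\xi^4\left(\frac53-\frac{2f}{3b^4}\right)\sac\frac{r\,dr}h=b^4\xi\,d\xi\,.
\ee
Since $f\le b^4\le1$ and $b$ is increasing, the $\xi$-derivative of $r^4h-M$ is at
least $4\xi^3-a^2\xi/6$. It is positive provided $\xh^2>a^2/24$.

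At the shell the constraint \eqref{constraint} is supplemented by a junction
condition. The mean curvature $3\sqrt U/r^2$ drops by
$\kappa^2\epsilon NT_3=2\epsilon$. The function $h$ drops from $1+2\epsilon/3$ to
$1$, so the condition is simply that $r^2h-\sqrt U$ be continuous.

We now take $\xh^4=a^3r_0$ and let $r_0\to\infty$. Then $\rh^4h(\rh)=O(r_0)$ and
\be
\frac{\rh^2}2+\int_{\rh}^\infty\Big(1-\frac1h\Big)r\,dr
=\frac{r_0^2}2-\int_{\xh}^{r_0}b^4\xi\,d\xi=\frac{\epsilon r_0^2}3+O(\xh^2)\,.
\ee
Substituting in \eqref{Eformula} we obtain
\be
E=-\epsilon N\,\frac{T_3}{24}\,a^2r_0^2+O(r_0)\sac
s\ge\frac{2\pi}{\kappa^2}\sqrt{1-\epsilon}\;(a^3r_0)^{3/4}\,.
\label{shell}
\ee
The leading term is exactly $\epsilon N$ times the probe potential
\eqref{runaway}, although $\epsilon$ is finite. Thus back-reaction does not weaken
the runaway. As $r_0\to\infty$ we have $E\to-\infty$ and $s\to\infty$, so $E-Ts$
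is unbounded below for every $T\ge0$. The dilaton stays small along this family,
and away from the shell the curvature stays of order one in AdS units.

\subsection{Smooth data}

For $\cx=S^5$ explicit brane sources are not needed. The truncation used by Banks
and Gauntlett \cite{BG} has $\cv=-4(X^2+2/X)$ with $X=e^{-\psi/\sqrt6}$. The
vacuum that describes a disc of D3-branes \cite{KLT,FGPW} is
\be
X^3=1+\frac{r_0^2}{\xi^2}\sac r=X^{1/2}\xi\sac d\rho=\frac{d\xi}{X\xi}\sac
h=\frac{2X+X^{-2}}3\,.
\ee
The scalar $\psi$ falls off as $1/r^2$ with no logarithm, so its source vanishes.
In this case
\be
r^4h=\xi^4+\frac23r_0^2\xi^2\sac\frac{r\,dr}h=\xi\,d\xi\sac
\lim_{r\to\infty}(r^2-\xi^2)=\frac{r_0^2}3\,,
\ee
and $r^4h-M$ has positive derivative whenever $r_0^2>a^2/8$. The bracket in
\eqref{Eformula} equals
$\xh^4+\frac23r_0^2\xh^2-\frac1{12}a^2\xh^2-\frac1{36}a^2r_0^2$. Choosing
$\xh^2=a^2/48$ gives
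\be
E=-\frac{a^2r_0^2}{48\kappa^2}+O(\log r_0)\sac s\ge\frac{\pi a^2r_0}{24\kappa^2}\,.
\ee
These data are smooth, since the horizon cuts off the singular end of the vacuum
flow. The five-dimensional theory in which the phase of \cite{BG} was constructed
therefore has no ground state either.

\section{Phase diagram}
\label{phase}

No point of the phase diagram is globally stable, so the remaining question is how
long the plasma lives. Consider a static D3-brane $\rho=\rho(\mathbf x)$ that lies
on the horizon outside a bounded region. Its Euclidean action is
\be
I=\frac{2s}N\int d^3x\left[v+w\Big(\sqrt{1+g^{ij}\partial_i\rho\,\partial_j\rho}
-1\Big)\right].
\label{I}
\ee
We parametrize the embedding by
\be
Y(\rho)=\int_0^\rho\sqrt P
\ee
and allow any Lipschitz function $Y(\mathbf x)\ge0$ of compact support. No
rotational symmetry is assumed. A \emph{path} is a family of such functions,
continuous in the supremum norm and supported in a common bounded region, that
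starts at $Y=0$ and ends at a configuration with $I<0$. The barrier is
\be
B=\inf_{\rm paths}\ \sup_{\rm along\ path} I\,.
\ee
In the semiclassical theory of thermal activation the nucleation rate per unit
volume is proportional to $e^{-B}$ \cite{Linde,Henriksson}.

We first note that $B>0$. The action \eqref{I} equals
$T_3({\rm Area}-4\,{\rm Vol})$ for the region of the Euclidean geometry enclosed
by the brane. This geometry has bounded curvature and positive injectivity radius,
so regions of small volume obey an isoperimetric inequality
${\rm Area}\ge{\rm const}\times{\rm Vol}^{4/5}$. Every path must therefore pass
through a fixed small volume at which $I$ has a positive lower bound.

To bound $B$ from above, rescale $x$ and $y$ by $\sqrt{\qh}\,e^{A_{x\rm H}}$ and
$z$ by $\sqrt{\qh}\,e^{A_{z\rm H}}$. The inverse metric components become
$q\,e^{-3(\phi-\phi_{\rm H})}$ and $q\,e^{-2(\phi-\phi_{\rm H})}$ respectively.
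Since $\phi_{\rm H}\le\phi\le0$ and $|\nabla Y|^2=qw|\nabla\rho|^2$,
\be
\frac{|\nabla Y|^2}{\Lambda w}\le g^{ij}\partial_i\rho\,\partial_j\rho
\le\frac{|\nabla Y|^2}w\,.
\ee
The prefactor in \eqref{I} becomes $2\pi T_3\,\qh^{-3/2}$. After one further
rescaling by $\sqrt\Lambda$ in the lower bound, we find
\be
\Lambda^{-3/2}J\big[Y(\,\cdot\,/\sqrt\Lambda)\big]
\le\frac{\pi\qh^{3/2}}{\nu N}\,I\le J[Y]\,,
\label{sandwich}
\ee
where
\be
J[Y]=\int d^3x\left[v+w\Big(\sqrt{1+|\nabla Y|^2/w}-1\Big)\right].
\ee

The main estimate, proved in Appendix~\ref{appC}, holds at all radii and all
temperatures:
\be
v\le\frac14-\frac{Y^2}{24}\,.
\label{key}
\ee
Together with $\sqrt{1+x}\le1+x/2$ it gives
\be
J[Y]\le\int_{Y>0}d^3x\left[\frac14+\frac12|\nabla Y|^2-\frac{Y^2}{24}\right].
\ee
Take $Y=t\,\sin(k|\mathbf x|)/(k|\mathbf x|)$ in the ball $|\mathbf x|<\pi/k$ and
$Y=0$ outside, with $k^2<1/12$. Then $\int|\nabla Y|^2=k^2\int Y^2$, so the last
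two terms contribute a negative multiple of $t^2$. As $t$ increases from zero, $J$
never exceeds $\frac14\cdot\frac{4\pi}3(\pi/k)^3$ and eventually becomes negative.
Letting $k^2\to1/12$ we conclude that
\be
B\le8\sqrt3\,\pi^3\,\nu N\,\qh^{-3/2}\,.
\label{upper}
\ee
Appendix~\ref{appD} shows that the ratio of the two sides tends to one as
$T/a\to\infty$. Combining these statements with \eqref{bounds} gives \eqref{main}.

The phase diagram of \cite{MT2} is modified as follows. In every zone, including
Zones I--III, the homogeneous plasma is at best metastable. The barrier is
proportional to $N$, so the decay is invisible in the planar limit. It is set by
$T/a$ and, unlike the zone boundaries of \cite{MT2}, does not involve the
renormalization scale $\mu$. For $T\lesssim a$ it is at most a fixed multiple of
$\nu N$. For $T\gg a$ it grows as $(T/a)^3$, and it is attained asymptotically by
bubbles of radius $2\sqrt3\,\pi/a$ in the original coordinates.

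\section{Discussion}
\label{discussion}

We have shown that IIB supergravity with the boundary condition $\chi=az$ has no
ground state, and that its black branes decay by emitting D3-branes. The
instability originates in the ultraviolet. It cannot be removed by replacing the
Lifshitz region with a different infrared geometry.

The probe runaway also affects other sources. Consider a static solution of
\eqref{action} with a flat boundary metric and smooth boundary values $\phi_0$ and
$\chi_0$. In Fefferman-Graham form the slices of constant $\rho$ have metric
$\gamma=e^{2\rho}(\eta+e^{-2\rho}g^{(2)}+\cdots)$. Their extrinsic curvature obeys
\be
K=4-e^{-2\rho}\,{\rm Tr}\,g^{(2)}+\cdots\sac
K^2-K_{ij}K^{ij}=12-6e^{-2\rho}\,{\rm Tr}\,g^{(2)}+\cdots\,.
\ee
The radial constraint equates the second expression to
$12-\frac12e^{-2\rho}|\partial\tau|^2+\cdots$, where
$|\partial\tau|^2=(\partial\phi_0)^2+e^{2\phi_0}(\partial\chi_0)^2$. Hence
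${\rm Tr}\,g^{(2)}=|\partial\tau|^2/12$. A D3-brane on such a slice has
$V'=T_3\sqrt{-\gamma}\,(K-4)$, and so
\be
V\simeq-\frac{T_3}{24}\,|\partial\tau|^2\,e^{2\rho}\,.
\ee
The probe energy is thus unbounded below whenever $|\partial\tau|^2$ is periodic
or constant and is not identically zero. This covers the $\tau$-lattices of
\cite{DGS} and the linear dilaton plasma of \cite{Jain}. It also covers any smooth
periodic redistribution of the D7-brane charge, so the mixed phases proposed in
\cite{MT2} do not escape the instability.

The mass $m^2=-|\partial\tau|^2/12$ plays the role of the negative boundary
curvature in \cite{SW}. It has a natural gauge theory counterpart. When
${\cal N}=4$ SYM is coupled to conformal supergravity, its scalars acquire a mass
term proportional to $|\partial\tau|^2$, opposite in sign to the curvature
coupling; see eqn.~(3.7) of \cite{Maxfield}. We have not used this fact, but it
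suggests that the supergravity boundary conditions describe the $\theta$-term
together with this mass. Cancelling it would require an $SO(6)$-singlet mass
operator, which is not dual to a supergravity field.

Some questions remain. We have bounded the barrier for static graphs over the
horizon, but we have not constructed the exact saddle or computed the prefactor of
the rate. Time-dependent bounces and more general embeddings provide additional
channels, which can only make the decay faster. The constant in \eqref{main} is
shown to be sharp only for $T\gg a$. Finally, we have not followed the
back-reacted evolution after many branes have been emitted.

\appendix

\section{Bounds on the solution}
\label{appA}

Eqn.~\eqref{closed} gives
\be
(\log q)'=\frac1w\int_0^\rho(3q-8)\,w\,.
\ee
If $\qh>8/3$ then $q$ increases for all $\rho$. If $\qh=8/3$ then the regular
solution is the constant one, which is the Lifshitz black brane. Neither is
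compatible with $q\to0$ at the boundary. Therefore $\qh<8/3$, and the same
equation shows that $q$ decreases.

Let $\omega^2=16-\qh/2$, so that $\omega^2>44/3$. Since $w''=(16-q/2)w$,
comparison with the constant-coefficient equations gives
\be
\frac{\sinh\omega\rho}\omega\le w\le\frac{\sinh4\rho}4\sac w\ge\omega W\,.
\label{wbounds}
\ee
The last inequality follows by multiplying $w'\ge\omega^2W$ by $w$ and
integrating.

By \eqref{first}, $(A_t-A_x)'=1/w$. The function $e^{A_t-A_x}$ behaves as
$2\pi Te^{-A_{x\rm H}}\rho$ at the horizon and tends to one at the boundary. Thus
\be
e^{A_{x\rm H}}=2\pi T\lim_{\rho\to0}\,\rho\,\exp\int_\rho^\infty\frac{d\rho}w\sac
\text{and so}\qquad\pi T\le e^{A_{x\rm H}}\le\frac{4\pi T}\omega\,.
\label{Abounds}
\ee

Next let $\alpha=A_x-A_{x\rm H}$, so that $\alpha'=4W/w$. From \eqref{wbounds},
\be
\big(We^{-2\alpha}\big)'=we^{-2\alpha}\left(1-\frac{8W^2}{w^2}\right)
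\ge\frac5{11}\,we^{-2\alpha}\,.
\ee
Because $\phi$ is increasing and $q=a^2e^{3\phi-2A_x}$, this implies
$Q\le\frac{11}5a^2e^{3\phi-2A_{x\rm H}}We^{-2\alpha}$. Hence
\be
-\big(e^{-3\phi}\big)'=\frac{3Q}w\,e^{-3\phi}
\le\frac{33}{20}\,a^2e^{-2A_{x\rm H}}\,\alpha'e^{-2\alpha}\,.
\ee
Integration gives $\Lambda\le1+\frac{33}{40}a^2e^{-2A_{x\rm H}}$, and with
\eqref{Abounds} this is the bound on $\Lambda$ in \eqref{bounds}. Finally,
$1/\qh=\Lambda e^{2A_{x\rm H}}/a^2$, so
\be
\frac{\pi^2T^2}{a^2}\le\frac1{\qh}\le\frac{\pi^2T^2/a^2}{1-\qh/32}+\frac{33}{40}\,.
\ee
Multiplying the upper bound by $1-\qh/32$ and using
$\frac1{32}+\frac{33}{40}<\frac78$ completes the proof of \eqref{bounds}.

\section{Energy of the initial data}
\label{appB}

All estimates here are uniform for large $r_0$, with $a$, $\epsilon$ and the
reference black brane held fixed.

If there is a shell, the continuous quantity is
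\be
r^2h-\sqrt U=\frac M{r^2+\sqrt{r^4-M/h}}=\frac M{2r^2}+O\Big(\frac{M^2}{r^6}\Big).
\label{junction}
\ee
Since $M(r_0)=O(r_0^2)$, the jump in $M$ across the shell is $O(1)$.

For $r\ge r_0$, eqn.~\eqref{cutoff} and the boundary expansion of the black brane
give $\phi,\sigma=O(r^{-2})$ and $\phi_r,\sigma_r=O(r^{-3})$. Eqn.~\eqref{Meq}
becomes
\be
M_r=\frac{a^2r}{6h}+O\Big(\frac1r\Big)+O\Big(\frac{|M|}{r^5}\Big).
\ee
It follows that $M=O(r^2)$, so $U>0$ for all $r\ge r_0$ once $r_0$ is large. It
also follows that \eqref{inner} holds for $M(2r_0)$ up to an error $O(1)$. The
same equation applied to the black brane gives $M_*=a^2r^2/12+O(\log r)$.

For $r\ge2r_0$ the two configurations have the same $\phi$ and $\sigma$. Moreover
$U/h-U_*=r^4(h-1)-(M-M_*)=O(r_0^4+r^2)$. Subtracting the two copies of
\eqref{Meq},
\be
(M-M_*)_r=-\frac{a^2r}6\Big(1-\frac1h\Big)
+O\Big(\frac{r_0^4}{r^5}+\frac1{r^3}\Big).
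\ee
The error integrates to $O(1)$. Therefore $M-M_*$ has a finite limit, equal to the
bracket in \eqref{Eformula} up to $O(\log r_0)$. In particular
$U/U_*=1+O(r^{-4})$ at fixed $r_0$, so the data obey the boundary conditions of
the black brane.

It remains to relate this limit to the energy. The holographic energy density is
\be
E=\frac1{\kappa^2}\lim_{r\to\infty}r^4\left[3h-\frac{3\sqrt U}{r^2}+\cdots\right].
\ee
The first term combines the volume and scalar counterterms. For the shell $h=1$ at
large $r$. For the smooth data $6h=6+\psi^2+O(\psi^3)$, which is the counterterm
used in \cite{BG}. The dots denote the axion-dilaton counterterms \cite{MT2}.
These depend on the fields induced on the cut-off surface, and they cancel in
$E-E_*$. Using the first equality in \eqref{junction} we obtain
\be
E-E_*=\frac3{2\kappa^2}\lim_{r\to\infty}(M-M_*)\,,
\ee
which proves \eqref{Eformula}.

\section{Upper bound on the potential}
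\label{appC}

By \eqref{vsol}, the inequality \eqref{key} follows from $\Delta\ge Y^2/24$, which
we now prove. Set $p=\sqrt P=Y'$ and define $n$ by $P'/P=2+n$. From \eqref{closed},
\be
(2+n)\,w=1+8W+\frac52Q\sac\text{that is,}\qquad nw=1-2v+\frac52Q\,.
\label{ndef}
\ee
We know that $v<1/4$, or equivalently $w<1/4+4W$. We also have $Q\ge qW$, because
$q$ decreases. Therefore
\be
n>\frac{1+5Q}{2w}>\frac{1/2+5qW/2}{1/4+4W}
\ge\min\Big(2,\frac{5q}8\Big)=\frac{5q}8\,.
\label{nlower}
\ee
Eqn.~\eqref{veq} and the first of these inequalities give
\be
\frac{w'}w=4+\frac{1-4v-Q/2}w>4-\frac Q{2w}>4-\frac n5\,.
\ee
Differentiating the first equation in \eqref{ndef} and using these two bounds,
\be
n'=8+\frac{5q}2-\frac{w'}w(2+n)<8+4n-\Big(4-\frac n5\Big)(2+n)=\frac{n(2+n)}5\,.
\ee
Since $p'=(1+n/2)\,p$, it follows that
\be
\left(\frac{10\,p}{10+n}-Y\right)'=p\;\frac{4n(10+n)-10\,n'}{(10+n)^2}>0\,.
\ee
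The expression in brackets vanishes at the horizon, so $(10+n)Y\le10\,p$
everywhere.

Now let $D=\Delta-Y^2/24$. Using $\Delta''+4\Delta'=p^2/2$ we find
\be
(D'+4D)'=\frac p{24}\big[10\,p-(10+n)Y\big]\ge0\,.
\ee
Both $D$ and $D'$ vanish at the horizon. Hence $(e^{4\rho}D)'\ge0$ and $D\ge0$, as
required.

\section{High-temperature analysis}
\label{appD}

By \eqref{bounds}, the limit $T/a\to\infty$ implies $\qh\to0$ and $\Lambda\to1$.
In view of \eqref{sandwich}, it suffices to show that in this limit every path
contains a configuration with $J\ge8\sqrt3\,\pi^4(1-o(1))$. Fix $0<\delta<1/2$.

\subsection{Potential term}

Since $n>0$ we have $P(\tilde\rho)\le P(\rho)\,e^{-2(\rho-\tilde\rho)}$ for
$\tilde\rho<\rho$, and $p'\ge p$. These give
\be
\Delta\le\frac{p^2}{24}\sac Y\le p\le\sqrt{\qh w}\,.
\label{pbounds}
\ee
For a radius $\rho_1$ to be chosen shortly, define
\be
Z=\max\big(Y-Y(\rho_1),0\big)\sac
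G=\min\left(1,\frac{1-e^{-4\rho}}{1-e^{-4\rho_1}}\right).
\ee
For $\rho\ge\rho_1$, eqns.~\eqref{ndef} and \eqref{wbounds} and the inequality
$Q\le\qh W$ imply
\be
\frac{p'}p\le\gamma\equiv\frac1{2\rho_1}+\frac{16+5\qh}{4\omega}\,.
\ee
Hence $p\le p(\rho_1)+\gamma Z$, and so
$p^2\le(1+\delta/2)\gamma^2Z^2+(1+2/\delta)\,p(\rho_1)^2$. Choose $\rho_1$,
depending only on $\delta$, so large that $e^{-4\rho_1}<\delta/2$ and
$(1+\delta/2)\gamma^2<1+\delta$ for all sufficiently small $\qh$. For
$\rho\le\rho_1$ we have $p^2\le\frac14\qh\sinh4\rho\le C\qh G$, where $C$ depends
only on $\rho_1$. Combining the two ranges with \eqref{vsol} and \eqref{pbounds},
we find that for sufficiently small $\qh$
\be
v\ge\frac{1-\delta}4\,G-\frac{1+\delta}{24}\,Z^2\qquad\text{for all }\rho\,.
\label{vlower}
\ee

\subsection{Gradient term}

Let $k^2=(1+2\delta)/12$, and let $\Omega$ be the ball of radius
$(1-\delta)\pi/k$. We claim that if the set $\{Z>0\}$ has volume at most
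$|\Omega|$, then
\be
\int d^3x\;w\Big(\sqrt{1+|\nabla Z|^2/w}-1\Big)\ge\frac{c\,k^2}2\int d^3x\,Z^2\,,
\label{gradient}
\ee
with a constant $c$ that tends to one as $\qh\to0$.

Where $Z>0$ we may regard $w$ as a function of $Z$. The integrand on the left is
then a function of $Z$ and $|\nabla Z|$ which is convex and increasing in
$|\nabla Z|$ and vanishes with it. By the P\'olya--Szeg\H o principle, such an
integral does not increase when $Z$ is replaced by its spherically symmetric
decreasing rearrangement. (This follows from the coarea formula, with Jensen's
inequality and the isoperimetric inequality applied on each level set.) The
right-hand side is unchanged, so we may assume that $Z$ is supported in $\Omega$.

The vector field $\mathbf j=-\nabla\log[\sin(k|\mathbf x|)/|\mathbf x|]$ is smooth
and bounded on $\Omega$, and it obeys $\nabla\cdot\mathbf j=k^2+|\mathbf j|^2$. Set
\be
2c=1+\sqrt{1-\qh\max\nolimits_\Omega|\mathbf j|^2}\sac
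\boldsymbol\zeta=-c\,Z\,\mathbf j\,.
\ee
By \eqref{pbounds}, $|\boldsymbol\zeta|^2/w\le\qh\max_\Omega|\mathbf j|^2$, which
is less than one for small $\qh$. The Cauchy--Schwarz inequality gives
\be
w\Big(\sqrt{1+|\nabla Z|^2/w}-1\Big)
\ge\boldsymbol\zeta\cdot\nabla Z-w\Big(1-\sqrt{1-|\boldsymbol\zeta|^2/w}\Big)
\ge\boldsymbol\zeta\cdot\nabla Z-\frac c2Z^2|\mathbf j|^2\,.
\ee
The first term on the right integrates by parts to
$\frac c2\int Z^2(k^2+|\mathbf j|^2)$. This proves \eqref{gradient}.

\subsection{Barrier}

For small $\qh$ we have $ck^2\ge(1+\delta)/12$. Consider the quantity
$\mathcal G=\int d^3x\,G$. It is continuous along a path, it vanishes at the start,
and it is at least the volume of $\{Z>0\}$. Eqns.~\eqref{vlower} and
\eqref{gradient} show that
\be
J\ge\frac{1-\delta}4\,\mathcal G\qquad\text{whenever }\mathcal G\le|\Omega|\,.
\ee
The action cannot become negative in this range, so every path passes through
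$\mathcal G=|\Omega|$. At that point
\be
J\ge\frac{1-\delta}4\,|\Omega|
=8\sqrt3\,\pi^4\,\frac{(1-\delta)^4}{(1+2\delta)^{3/2}}\,.
\ee
Taking first $T/a\to\infty$ and then $\delta\to0$ shows that \eqref{upper} is
asymptotically an equality.

\end{document}
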